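\documentclass{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ab}{\overline{\alpha}}

\begin{document}
\title[Ordinary primes and imaginary multiplication]{A short proof of Fit\'e's theorem on ordinary primes\\ for threefolds with imaginary multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian threefold over a number field with multiplication by an imaginary quadratic field. Fit\'e proved that $A$ has ordinary reduction at a set of primes of nonzero density. We deduce this from the identity
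$\sum_{i<j}|\alpha_i-\alpha_j|^2=9p-|\alpha_1+\alpha_2+\alpha_3|^2$,
applied to three eigenvalues of Frobenius. The argument shows that, apart from an explicit finite set, every prime of degree one that splits completely in the $4$-torsion field of $A$ is ordinary. A second sum of squares gives the corresponding result for fourfolds, with no hypothesis on the signature and no use of Hodge--Tate theory.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$ and an abelian variety $A$ over $k$ of dimension $g$. For a prime $\p$ of good reduction, of residue characteristic $p$, write $P_\p(A,T)\in\Z[T]$ for the characteristic polynomial of the Frobenius endomorphism of the reduction $A_\p$. Let $v$ be a valuation of $\Qbar$ with $v(p)=1$. The prime $\p$ is called \emph{ordinary} for $A$ when exactly $g$ of the $2g$ roots of $P_\p(A,T)$ have valuation $0$.

A conjecture usually ascribed to Serre predicts that the ordinary primes always contain a set of nonzero density. This holds for elliptic curves \cite{Ser89} and, by an argument of Katz and Ogus \cite[pp.~370--372]{Ogu82}, for abelian surfaces, where Sawin \cite{Saw16} later computed the density. Noot \cite{Noo95} and Pink \cite{Pin98} treated certain varieties with small Mumford--Tate group.

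We are concerned with varieties having \emph{multiplication by an imaginary quadratic field} $E$, meaning that a $\Q$-algebra embedding $E\hookrightarrow\End(A_\Qbar)\otimes\Q$ is given. For $N\geq 1$, let $K_N$ be the smallest Galois extension of $k$ over which the action of $E$ and all points of $A[N]$ are defined. Let $R_N$ be the set of primes $\p$ of $k$ such that:
\begin{itemize}
\item $A$ has good reduction at $\p$, and $\p$ splits completely in $K_N$;
\item the norm of $\p$ is a prime number $p$, unramified in $E$ and not dividing $N$.
\end{itemize}
Since the primes of degree one have density $1$, the Chebotarev theorem shows that $R_N$ has density $1/[K_N:k]$. The purpose of this note is to give a short proof of the main theorem of Fit\'e \cite[Thm.~1]{Fit24}, in the following explicit form.

\begin{theorem}\label{theorem: three}
Let $A$ be an abelian threefold over a number field $k$ with multiplication by an imaginary quadratic field. Then every prime in $R_4$ is ordinary for~$A$. In particular, $A$ is ordinary at a set of primes of $k$ of nonzero density.
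\end{theorem}

Applied over $K_4$, the theorem also shows that the ordinary primes have density~$1$ after a finite extension of $k$. Two later works recover Fit\'e's theorem when $\End(A_\Qbar)\otimes\Q$ is exactly $E$. Asif, Fit\'e, and Pentland \cite{AFP22} treat generic Picard curves over $\Q$, and Cantoral Farf\'an, Li, Mantovan, Pries, and Tang \cite{CLMPT25} treat abelian varieties whose endomorphism algebra is a CM field acting with simple signature. Both follow Sawin's method and rely on a knowledge of the $\ell$-adic monodromy group. In return they obtain exact densities, which we do not.

A few more lines settle dimension four.

\begin{theorem}\label{theorem: four}
Let $A$ be an abelian fourfold over a number field $k$ with multiplication by an imaginary quadratic field. Then every prime in $R_5$ is ordinary for~$A$. In particular, $A$ is ordinary at a set of primes of $k$ of nonzero density.
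\end{theorem}

When $E$ acts on the tangent space with signature $(2,2)$, the last assertion is \cite[Thm.~4]{Fit24}, proved there by means of the Hodge--Tate decomposition and algebraic Hecke characters. For signature $(3,1)$ and $\End(A_\Qbar)\otimes\Q=E$, it is contained in \cite{CLMPT25}. The signature plays no role in our proof.

The method rests on two earlier ideas. From Katz and Ogus comes the principle of playing the Weil bound against a congruence imposed by rational torsion. Versions of it that work one prime at a time were given by Buium and Poonen \cite{BP09} for abelian surfaces and by Bogomolov and Zarhin \cite{BZ09} for K3 surfaces. From Fit\'e comes the idea of factoring $P_\p(A,T)$ over $E$ and using that the constant term of a factor has integral valuation.

What we change is the quantity to which the principle is applied. Fit\'e works with the second symmetric function of the roots of one factor, an element of $E$. This leads him to extend Ogus's proposition to $\lambda$-adic representations, to exclude a degenerate alternative by a separate argument, and to examine Newton polygons at the two primes of $E$ above $p$ \cite[Props.~8 and~10, \S4]{Fit24}. We work with the sum $\Delta$ of the squared distances between these roots, and the three steps become one. The number $\Delta$ is a rational integer between $0$ and $9p$. Rational $4$-torsion makes it divisible by $16$, and nonordinary reduction makes it divisible by $p$. It then vanishes, so the roots coincide and lie in $E$, which makes $\p$ ordinary after all.

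\subsection*{Notation and terminology.} We regard $E$ and $\Qbar$ as subfields of $\C$, and a bar denotes complex conjugation. Congruences between algebraic integers are taken in the ring of all algebraic integers. For an abelian variety $B$ over a field $F$, the ring $\End(B)$ consists of the endomorphisms defined over $F$, and $V_\ell(B)$ is the rational Tate module. Density means natural density.

\section{Classical input}\label{section: input}

Besides the Chebotarev theorem, we use only the following textbook facts. In the first three, $B$ is an abelian variety over $\F_p$ and $\ell\neq p$ is a prime. The integer $N$ is prime to $p$.
\begin{enumerate}[(a)]
\item The characteristic polynomial of any element of $\End(B)$ acting on $V_\ell(B)$ has coefficients in $\Z$ \cite[\S19]{Mum74}.
\item Every eigenvalue $\alpha$ of the Frobenius endomorphism of $B$ satisfies $\alpha\ab=p$ (Weil; see \cite[\S21]{Mum74}).
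\item An element of $\End(B)$ that kills $B[N]$ lies in $N\End(B)$, because multiplication by $N$ identifies $B/B[N]$ with $B$.
\item If an abelian variety over a number field has good reduction at a prime above $p$, then reduction induces a homomorphism of endomorphism rings and a bijection on $N$-torsion points \cite[\S1]{ST68}.
\end{enumerate}

\section{Frobenius eigenvalues attached to abelian varieties}\label{section: eigenvalues}

In this section $A$ has any dimension $g$ and has multiplication by $E$. Let $\p\in R_N$ have norm $p$. The next proposition is standard (compare \cite[Chap.~II]{Rib76}); we prove it to keep the note self-contained.

\begin{proposition}\label{proposition: roots}
The roots of $P_\p(A,T)$ can be listed as $\alpha_1,\dots,\alpha_g,\ab_1,\dots,\ab_g$ in such a way that:
\begin{enumerate}[i)]
\item the polynomial $\prod_{i=1}^g(T-\alpha_i)$ has coefficients in $E$;
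\item $\alpha_i\equiv\ab_i\equiv 1\pmod N$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a nonzero purely imaginary $\delta\in E$ that acts as an element of $\End(A_{K_N})$. A prime of $K_N$ above $\p$ has residue field $\F_p$. So by (d), the points of $A_\p[N]$ are $\F_p$-rational, and $\delta$ reduces to an element $\varphi\in\End(A_\p)$ whose square is the negative integer $\delta^2$.

Embed $\Qbar$ in $\Qbar_\ell$, and split $V_\ell(A_\p)\otimes\Qbar_\ell=W_+\oplus W_-$ into the eigenspaces of $\varphi$ for $\pm\delta$. The Frobenius endomorphism $\pi$ commutes with $\varphi$, and the projectors onto $W_\pm$ are $(1\pm\varphi/\delta)/2$. Hence
$$
\Tr(\pi^n\mid W_\pm)=\frac{1}{2}\left(\Tr(\pi^n)\pm\frac{\Tr(\varphi\pi^n)}{\delta}\right)\qquad\text{for all }n\geq 0\,.
$$
By (a), these two numbers are complex conjugate elements of $E$. Taking $n=0$ gives $\dim W_+=\dim W_-=g$. By Newton's identities, the characteristic polynomials of $\pi$ on $W_+$ and $W_-$ are then complex conjugate elements of $E[T]$. Taking for $\alpha_i$ the eigenvalues on $W_+$ proves $i)$.

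Since $\pi-1$ kills $A_\p[N]$, we have $\pi=1+N\psi$ with $\psi\in\End(A_\p)$ by (c). The eigenvalues of $\psi$ are algebraic integers by (a), which proves $ii)$.
\end{proof}

Suppose now that $\p$ is \emph{not} ordinary. By (b), the nonnegative numbers $v(\alpha_i)$ and $v(\ab_i)$ add up to $1$. If they were integers for every $i$, exactly $g$ roots would have valuation $0$. So some $v(\alpha_i)$ is not an integer. On the other hand, $v(E^\times)=\Z$ because $p$ is unramified in $E$, and so $\sum_i v(\alpha_i)=v(\alpha_1\cdots\alpha_g)$ is an integer by $i)$. Thus at least two of the $v(\alpha_i)$ are not integers. After renumbering, we have
\begin{equation}\label{equation: nonordinary}
v(\alpha_1),\ v(\ab_1),\ v(\alpha_2),\ v(\ab_2)>0\qquad\text{and}\qquad\alpha_1\notin E\,.
\end{equation}

\section{Proof of Theorem \ref{theorem: three}}\label{section: three}

Let $g=3$, and suppose that $\p\in R_4$ is not ordinary. Number the roots as in~\eqref{equation: nonordinary}, put $a=\alpha_1+\alpha_2+\alpha_3\in E$, and consider
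$$
\Delta=\sum_{i<j}|\alpha_i-\alpha_j|^2=\sum_{i<j}\big(2p-\alpha_i\ab_j-\ab_i\alpha_j\big)=9p-a\overline a\,.
$$
The first and last expressions show that $\Delta$ is a rational number with $0\leq\Delta\leq 9p$. Both factors of $|\alpha_i-\alpha_j|^2=(\alpha_i-\alpha_j)(\ab_i-\ab_j)$ are divisible by $4$ by Proposition~\ref{proposition: roots}, so $\Delta\in 16\Z$. Each term of the middle expression has $i\in\{1,2\}$, and so has positive valuation by \eqref{equation: nonordinary}. As $p$ is odd, $16p$ divides $\Delta$, and therefore $\Delta=0$. But then $\alpha_1=\alpha_2=\alpha_3=a/3$ lies in $E$, contradicting \eqref{equation: nonordinary}.\qed

\begin{remark}
By a theorem of Silverberg \cite{Sil92}, all endomorphisms of $A_\Qbar$ are defined over $k(A[N])$ when $N\geq 3$. Hence $K_4=k(A[4])$, and the density of $R_4$ is at least $1/\#\GL_6(\Z/4\Z)$, whatever $A$, $E$, and $k$ may be.
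\end{remark}

\section{Proof of Theorem \ref{theorem: four}}

Let $g=4$, and suppose that $\p\in R_5$ is not ordinary. Number the roots as in~\eqref{equation: nonordinary}. The numbers $a=\sum_i\alpha_i$ and $b=\sum_{i<j}\alpha_i\alpha_j$ lie in $E$. Alongside $\Delta$ we use a second sum, which involves the coefficient $b$ considered by Fit\'e:
\begin{align*}
\Delta&=\sum_{i<j}|\alpha_i-\alpha_j|^2=\sum_{i<j}\big(2p-\alpha_i\ab_j-\ab_i\alpha_j\big)=16p-a\overline a\,,\\
\Delta'&=\sum_{i<j}|\alpha_i-\ab_j|^2=\sum_{i<j}\big(2p-\alpha_i\alpha_j-\ab_i\ab_j\big)=12p-b-\overline b\,.
\end{align*}
Both are rational, and so both lie in $25\Z$ by Proposition~\ref{proposition: roots}, as in \S\ref{section: three}. Each is a sum of six terms between $0$ and $4p$, so both lie between $0$ and $24p$.

We claim that $p$ divides $\Delta$ or $\Delta'$. By \eqref{equation: nonordinary}, all terms with $(i,j)\neq(3,4)$ in either sum have positive valuation. If $\{v(\alpha_3),v(\alpha_4)\}\neq\{0,1\}$, then the valuations $1\pm(v(\alpha_3)-v(\alpha_4))$ of $\alpha_3\ab_4$ and $\ab_3\alpha_4$ are positive, and $p$ divides $\Delta$. Otherwise $\alpha_3\alpha_4$ and $\ab_3\ab_4$ both have valuation $1$, and $p$ divides $\Delta'$.

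As $p\neq 5$, one of the two sums is divisible by $25p$, and hence is zero. If $\Delta=0$, the $\alpha_i$ are all equal. If $\Delta'=0$, any two of the $\alpha_i$ are equal to the conjugate of a third, so again they are all equal. Thus $\alpha_1=a/4$ lies in $E$, contradicting \eqref{equation: nonordinary}.\qed

\begin{remark}
Let $f\in k[x]$ be separable. The Jacobian of the curve $y^3=f(x)$ has multiplication by $\Q(\sqrt{-3})$. Theorem~\ref{theorem: three} applies to it when $f$ has degree $4$, and Theorem~\ref{theorem: four} when $f$ has degree $5$. In the second case the signature is $(3,1)$, which, as Fit\'e points out, places these curves outside the scope of \cite[Thm.~4]{Fit24}.
\end{remark}

\end{document}
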